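\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}
\newcommand{\mh}{m_{\mathrm{h}}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[A short proof of the contractive inequalities]{A short proof of the contractive Hardy--Littlewood inequalities in the Dirichlet range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig, Kulikov, Seip, and Zlotnikov extended the scale $A^p_\alpha$ of Hardy and weighted Bergman spaces to all $\alpha>0$. They proved that $\|f\|_{\beta,q}\leq\|f\|_{\alpha,p}$ when $\alpha<\beta$ and $\alpha/p=\beta/q$, and they found the extremal functions. We give a short, self-contained proof of both assertions that treats all $\alpha>0$ at once. For sufficiently regular $f$, Green's theorem and the coarea formula turn the definition of $\|f\|_{\alpha,p}^p$ into the sum of $\max |f(z)|^p(1-|z|^2)^\alpha$ and the integral of a square. Neither analytic continuation nor conformal invariance is needed.
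\end{abstract}

\maketitle

\section{Introduction}
Write $\D$ for the open unit disc. When $f$ is analytic in $\D$ and $0<p<\infty$, the means
\[M_p^p(r,f)\coloneqq\int_0^{2\pi}|f(re^{i\theta})|^p\,\frac{d\theta}{2\pi}\]
form a nondecreasing differentiable function of $r$ in $(0,1)$. Following Brevig, Kulikov, Seip, and Zlotnikov \cite{BKSZ}, we put
\begin{equation}\label{eq:def}
\|f\|_{\alpha,p}^p\coloneqq|f(0)|^p+\int_0^1\left(\frac{d}{dr}M_p^p(r,f)\right)(1-r^2)^{\alpha-1}\,dr
\end{equation}
for $0<\alpha<\infty$, and we say that $f$ is in $A^p_\alpha$ when this is finite. One obtains the weighted Bergman spaces for $\alpha>1$ and the Hardy spaces for $\alpha=1$. In the Dirichlet range $0<\alpha<1$, the class $A^p_\alpha$ need not be a linear space \cite{DLM}.

Our aim is a simpler proof of the main result of \cite{BKSZ}, which is Theorem~1.3 there.

\begin{theorem}\label{thm:main}
Let $0<\alpha<\beta<\infty$ and $0<p<q<\infty$, with $\alpha/p=\beta/q$. Every $f$ in $A^p_\alpha$ satisfies
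\begin{equation}\label{eq:main}
\|f\|_{\beta,q}\leq\|f\|_{\alpha,p}.
\end{equation}
The two sides agree precisely when $f(z)=C(1-\overline{w}z)^{-2\alpha/p}$ for some $C$ in $\mathbb{C}$ and $w$ in $\D$.
\end{theorem}

Inequalities of this type, with unspecified constants, go back to Hardy and Littlewood \cite{HL}, and the case $\alpha=1$, $\beta=2$ of \eqref{eq:main} goes back to Carleman \cite{Carleman}. Kulikov \cite{Kulikov} settled the range $\alpha\geq1$ by adapting the level set method of Nicola and Tilli \cite{NT}. Llinares \cite{Llinares} then obtained the case $\beta=1$, $p=2$.

The only proof for the full range that we know of is the one in \cite{BKSZ}. It concerns the function
\begin{equation}\label{eq:u}
u(z)\coloneqq|f(z)|^\sigma(1-|z|^2),\qquad \sigma\coloneqq p/\alpha=q/\beta,
\end{equation}
and it starts from Kulikov's monotonicity theorem for the distribution function of $u$, which depends on the hyperbolic isoperimetric inequality. The quantity \eqref{eq:def} is expressed through this distribution function for $\alpha>1$, and the resulting formula is continued analytically in $\alpha$. This calls for an estimate of the distribution function up to a bounded error and for a dyadic decomposition. The case of equality takes a second dyadic argument, a second continuation, and the conformal invariance of \eqref{eq:def}, which is proved by a third continuation.

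Two observations remove these steps. The first is that \eqref{eq:def} is already, by the chain rule, $u(0)^\alpha$ plus $\alpha$ times the integral of $u^\alpha$ against a signed measure that does not depend on $\alpha$. A contour integral evaluates this measure on each level curve of $u$, so one computation serves all $\alpha>0$. The second is that the case of equality can be read off from a sharper inequality that survives approximation. To state it, set
\[t_0\coloneqq\sup_{z\in\D}u(z)\qquad\text{and}\qquad N(\gamma)\coloneqq\|f\|_{\gamma,\sigma\gamma}^{\sigma\gamma},\quad 0<\gamma<\infty.\]

\begin{theorem}\label{thm:sharp}
Let $0<\alpha<\beta<\infty$ and $0<\sigma<\infty$. If $f\not\equiv0$ is in $A^{\sigma\alpha}_\alpha$, then $t_0$ is finite and
\begin{equation}\label{eq:sharp}
0\leq\frac1\beta\left(\frac{N(\beta)}{t_0^\beta}-1\right)\leq\frac1\alpha\left(\frac{N(\alpha)}{t_0^\alpha}-1\right).
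\end{equation}
\end{theorem}

The proof is still a level set argument, and it owes several ideas to earlier work. Lemma~\ref{lem:square} below is an exact form of the differential inequality behind \cite[Theorem~2.1]{Kulikov}. It relies on a double integral which is, in complex notation, H\'elein's calibration for the isoperimetric problem \cite{Helein1,Helein2}. The formula in Lemma~\ref{lem:norm} is equivalent to \cite[Lemma~3.2]{BKSZ}; what we contribute is its direct derivation. The use of dilations also comes from \cite{BKSZ}, and for regular $f$ both \eqref{eq:sharp} and the passage from it to \eqref{eq:main} are implicit in the proof of Lemma~3.3 there. None of these results is assumed. Beyond Green's and Cauchy's formulas and elementary Hilbert space theory, we use only Sard's theorem, the coarea formula, and the Hardy--Stein identity.

\subsection*{Organization} Section~\ref{sec:prelim} collects three elementary lemmas. The two theorems are proved in Section~\ref{sec:proof}.

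\section{Preliminaries}\label{sec:prelim}
Let $m$ be area measure divided by $\pi$, and let $d\mh(z)\coloneqq(1-|z|^2)^{-2}\,dm(z)$. We begin with the dilations $f_\varrho(z)\coloneqq f(\varrho z)$ for $0<\varrho<1$.

\begin{lemma}\label{lem:dilate}
Let $f$ be analytic in $\D$. As $\varrho$ increases to $1$, the quantities $t_0$ and $N(\gamma)$ formed with $f_\varrho$ increase to those formed with $f$.
\end{lemma}

\begin{proof}
For $t_0$, this follows from the maximum principle. The Hardy--Stein identity \cite{Stein} states that
\[\frac{d}{dr}M_p^p(r,f)=\frac{p^2}{2r}\int_{r\D}|f|^{p-2}|f'|^2\,dm\]
for $0<p<\infty$. Replacing $f$ by $f_\varrho$ has the sole effect of replacing $r\D$ by $\varrho r\D$ on the right. The claim for $N(\gamma)$ follows by monotone convergence.
\end{proof}

The extremal functions will be identified in the Hilbert space case, where the following is standard.

\begin{lemma}\label{lem:hilbert}
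Fix $0<\gamma<\infty$, and set $K_w(z)\coloneqq(1-\overline{w}z)^{-\gamma}$ for $w$ in $\D$. Then $\|K_w\|_{\gamma,2}^2=(1-|w|^2)^{-\gamma}$. If $F$ is in $A^2_\gamma$ and
\[\|F\|_{\gamma,2}^2=\sup_{w\in\D}|F(w)|^2(1-|w|^2)^\gamma,\]
then $F$ is a constant multiple of some $K_w$.
\end{lemma}

\begin{proof}
Write $(1-z)^{-\gamma}=\sum c_kz^k$ and $F(z)=\sum a_kz^k$. Parseval's identity and the Beta integral give $\|F\|_{\gamma,2}^2=\sum|a_k|^2/c_k$. Thus $A^2_\gamma$ is a Hilbert space in which the polynomials are dense and $F(w)=\langle F,K_w\rangle$. This gives the norm of $K_w$, and hence
\[|F(w)|^2(1-|w|^2)^\gamma=\frac{|\langle F,K_w\rangle|^2}{\|K_w\|_{\gamma,2}^2}.\]
As $|w|\to1$, this tends to $0$ for polynomials, and so for every $F$ in $A^2_\gamma$. The supremum is therefore attained at some $w$, where we have equality in the Cauchy--Schwarz inequality.
\end{proof}

Next, let $\Omega$ be an open set with closure in $\D$ whose positively oriented boundary $\Gamma$ consists of finitely many disjoint smooth closed curves. We do not assume that $\Omega$ is connected or simply connected. Green's formula reads
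\[\frac{1}{2\pi i}\int_\Gamma\Psi(z)\,dz=\int_\Omega\frac{\partial\Psi}{\partial\overline{z}}\,dm.\]
We put $\mu\coloneqq\mh(\Omega)$ and equip $\Gamma$ with the complex measure
\[d\omega(z)\coloneqq\frac{dz}{2\pi i\,(1-|z|^2)}.\]

\begin{lemma}\label{lem:green}
For $\zeta$ in $\D\setminus\Gamma$, we have
\begin{equation}\label{eq:single}
\int_\Gamma\overline{z}\,d\omega(z)=\mu\qquad\text{and}\qquad\int_\Gamma\frac{1-\zeta\overline{z}}{z-\zeta}\,d\omega(z)=\mu+\mathbf{1}_\Omega(\zeta).
\end{equation}
Moreover,
\begin{equation}\label{eq:double}
\int_\Gamma\int_\Gamma\frac{\overline{\zeta}-\overline{z}}{z-\zeta}\,d\omega(\zeta)\,d\omega(z)=\mu(\mu+1).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is Green's formula for $\overline{z}/(1-|z|^2)$. The second follows from the first and Cauchy's formula, because
\[\frac{1-\zeta\overline{z}}{z-\zeta}=\overline{z}+\frac{1-|z|^2}{z-\zeta}.\]
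Now fix $z$ on $\Gamma$. Since
\[\frac{\partial}{\partial\overline{\zeta}}\,\frac{\overline{\zeta}-\overline{z}}{1-|\zeta|^2}=\frac{1-\zeta\overline{z}}{(1-|\zeta|^2)^2},\]
Green's formula gives
\[\int_\Gamma\frac{\overline{\zeta}-\overline{z}}{z-\zeta}\,d\omega(\zeta)=\int_\Omega\frac{1-\zeta\overline{z}}{z-\zeta}\,d\mh(\zeta).\]
The singularity at $\zeta=z$ is harmless: the integrand on the left is bounded, so the removal of a disc of radius $\varepsilon$ about $z$ changes each side by $O(\varepsilon)$. Integrating against $d\omega(z)$ and using Fubini's theorem and \eqref{eq:single}, we get \eqref{eq:double}.
\end{proof}

\section{The inequality and its extremal functions}\label{sec:proof}
There are three steps.
\begin{itemize}
\item[\textbf{1.}] To almost every level curve of $u$ we attach a number $\delta(t)$, which is the integral of a square. This is Lemma~\ref{lem:square}.
\item[\textbf{2.}] We express $N(\gamma)$ in terms of $\delta$ for every $\gamma>0$. This is Lemma~\ref{lem:norm}.
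\item[\textbf{3.}] We deduce Theorem~\ref{thm:sharp} by dilation, and then Theorem~\ref{thm:main} by Bernoulli's inequality.
\end{itemize}

In the first two steps, $f$ is \emph{regular}, by which we mean that it is analytic in a neighbourhood of $\overline{\D}$ and has no zeros on the unit circle. Away from the finitely many zeros of $f$ in $\D$, the function $u$ of \eqref{eq:u} is real analytic. Its gradient, viewed as a complex number, is
\begin{equation}\label{eq:grad}
\nabla u=-\frac{2uv}{1-|z|^2},\qquad\text{where}\qquad v(z)\coloneqq z-\frac{\sigma}{2}(1-|z|^2)\overline{\left(\frac{f'(z)}{f(z)}\right)}.
\end{equation}
The real analytic function $v$ vanishes only on a set of area zero, since $|v|\to1$ at the unit circle.

By Sard's theorem, almost every $t$ in $(0,t_0)$ is a noncritical value of $u$ different from $u(0)$. For such $t$, Lemma~\ref{lem:green} applies to $\Omega_t\coloneqq\{u>t\}$, whose boundary is $\Gamma_t\coloneqq\{u=t\}$. We define
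\[\mu(t)\coloneqq\mh(\Omega_t)>0\qquad\text{and}\qquad d\nu_t(z)\coloneqq\frac{|dz|}{2\pi(1-|z|^2)|v(z)|}\quad\text{on }\Gamma_t.\]
By \eqref{eq:grad}, the outer unit normal to $\Omega_t$ is $v/|v|$. Hence $dz=i(v/|v|)\,|dz|$ along $\Gamma_t$, that is,
\begin{equation}\label{eq:omeganu}
d\omega=v\,d\nu_t.
\end{equation}
Again by \eqref{eq:grad}, the coarea formula \cite[Section~3.4]{EG} takes the form
\begin{equation}\label{eq:coarea}
\int_\D H\,d\mh=\int_0^{t_0}\left(\int_{\Gamma_t}H\,d\nu_t\right)\frac{dt}{t}
\end{equation}
for every Borel function $H$ that is integrable with respect to $\mh$.

\begin{lemma}\label{lem:square}
For $t$ as above, the number $\delta(t)\coloneqq\nu_t(\Gamma_t)-\mu(t)-1$ satisfies
\[\delta(t)=\frac{1}{2\mu(t)}\int_{\Gamma_t}\int_{\Gamma_t}\left|\overline{v(z)}-\frac{\overline{\zeta}-\overline{z}}{z-\zeta}\,v(\zeta)\right|^2d\nu_t(\zeta)\,d\nu_t(z)\geq0.\]
\end{lemma}

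\begin{proof}
Since $f$ has no zeros in $\overline{\Omega_t}$, it follows from \eqref{eq:omeganu}, \eqref{eq:single}, and Cauchy's theorem that
\[\int_{\Gamma_t}|v|^2\,d\nu_t=\int_{\Gamma_t}\overline{v}\,d\omega=\int_{\Gamma_t}\overline{z}\,d\omega(z)-\frac{\sigma}{4\pi i}\int_{\Gamma_t}\frac{f'(z)}{f(z)}\,dz=\mu(t).\]
Now expand the square. The quotient in it has modulus $1$, so the two squared terms each contribute $\mu(t)\nu_t(\Gamma_t)$. By \eqref{eq:omeganu} and \eqref{eq:double}, the mixed term contributes $-2\mu(t)(\mu(t)+1)$.
\end{proof}

\begin{lemma}\label{lem:norm}
If $f$ is regular and $0<\gamma<\infty$, then
\[N(\gamma)=t_0^\gamma+\gamma\int_0^{t_0}\delta(t)\,t^{\gamma-1}\,dt<\infty.\]
\end{lemma}

\begin{proof}
Let $z=re^{i\theta}$. Where $z\neq0$ and $f(z)\neq0$, the chain rule and the definition of $v$ give
\begin{align*}
(1-r^2)^{\gamma-1}\frac{\partial}{\partial r}|f|^{\sigma\gamma}
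&=\frac{\sigma\gamma\,u^\gamma}{r(1-r^2)}\mre\frac{zf'}{f}\\
&=\gamma u^\gamma\left(1-\mre\frac{v}{z}\right)\frac{2r}{(1-r^2)^2}.
\end{align*}
The left-hand side is $O((1-r)^{\gamma-1})$ near the unit circle, is $O(|z-z_0|^{\sigma\gamma-1})$ near a zero $z_0$ of $f$, and is bounded elsewhere. It is therefore integrable with respect to $dr\,d\theta$, also when $f(0)=0$. We may differentiate $M_{\sigma\gamma}^{\sigma\gamma}(r,f)$ under the integral sign for all but finitely many $r$, so \eqref{eq:def} becomes
\begin{equation}\label{eq:chain}
N(\gamma)=u(0)^\gamma+\gamma\int_\D u^\gamma\left(1-\mre\frac{v}{z}\right)d\mh,
\end{equation}
and the integral converges absolutely. By \eqref{eq:omeganu} and the case $\zeta=0$ of \eqref{eq:single},
\[\int_{\Gamma_t}\left(1-\mre\frac{v}{z}\right)d\nu_t=\nu_t(\Gamma_t)-\mu(t)-\mathbf{1}_{\Omega_t}(0)=\delta(t)+\mathbf{1}_{(u(0),t_0)}(t)\]
for almost every $t$ in $(0,t_0)$. Applying \eqref{eq:coarea} to \eqref{eq:chain}, we obtain
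\[N(\gamma)=u(0)^\gamma+\gamma\int_{u(0)}^{t_0}t^{\gamma-1}\,dt+\gamma\int_0^{t_0}\delta(t)\,t^{\gamma-1}\,dt.\]
The first two terms add up to $t_0^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $f$ is regular, then Lemma~\ref{lem:norm} says that
\[\frac1\gamma\left(\frac{N(\gamma)}{t_0^\gamma}-1\right)=\int_0^{t_0}\delta(t)\left(\frac{t}{t_0}\right)^\gamma\frac{dt}{t}.\]
By Lemma~\ref{lem:square}, this is nonnegative and nonincreasing in $\gamma$, which gives \eqref{eq:sharp} and $t_0^\alpha\leq N(\alpha)$. For a general $f\not\equiv0$ in $A^{\sigma\alpha}_\alpha$, the dilation $f_\varrho$ is regular for all but countably many $\varrho$. Let $\varrho$ increase to $1$ through such values. Lemma~\ref{lem:dilate} yields first that $0<t_0^\alpha\leq N(\alpha)<\infty$, and then \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose that $f\not\equiv0$ and, after multiplying $f$ by a constant, that $t_0=1$. Theorem~\ref{thm:sharp} and Bernoulli's inequality give
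\[N(\beta)\leq1+\frac\beta\alpha\bigl(N(\alpha)-1\bigr)\leq N(\alpha)^{\beta/\alpha}.\]
Taking $q$th roots, we get \eqref{eq:main}.

Suppose that equality holds in \eqref{eq:main}. Bernoulli's inequality is strict unless $N(\alpha)=1$, so $N(\alpha)=1$. Theorem~\ref{thm:sharp} then shows that $N(\gamma)=1$ for \emph{every} $\gamma>\alpha$. Choose an integer $n$ so large that $\gamma\coloneqq2n/\sigma>\alpha$, and put $F\coloneqq f^n$. As $|F|^2=|f|^{\sigma\gamma}$, we have
\[\|F\|_{\gamma,2}^2=N(\gamma)=1=t_0^\gamma=\sup_{w\in\D}|F(w)|^2(1-|w|^2)^\gamma.\]
By Lemma~\ref{lem:hilbert}, $f^n$ is a constant multiple of $(1-\overline{w}z)^{-2n/\sigma}$ for some $w$ in $\D$. Hence $f(z)=C(1-\overline{w}z)^{-2/\sigma}$, and $2/\sigma=2\alpha/p$.

Conversely, let $f$ be of this form. For every $\gamma>0$, we have $|f|^{\sigma\gamma}=|C|^{\sigma\gamma}|K_w|^2$, with $K_w$ as in Lemma~\ref{lem:hilbert}. That lemma gives
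\[\|f\|_{\gamma,\sigma\gamma}=|C|\,(1-|w|^2)^{-1/\sigma},\]
which does not depend on $\gamma$.
\end{proof}

\begin{remark}
The following links with earlier work were not used above. By \eqref{eq:coarea}, we have $\nu_t(\Gamma_t)=-t\mu'(t)$ almost everywhere. Thus $\delta=-g'$, where $g(t)=t(\mu(t)+1)$ is the monotone function of \cite{Kulikov} and \cite{BKSZ}. Taking absolute values in \eqref{eq:double} gives the hyperbolic isoperimetric inequality, as in \cite{Helein1}. The square in Lemma~\ref{lem:square} accounts at once for this inequality and for the Cauchy--Schwarz inequality with which it is combined in \cite{Kulikov}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKSZ}
O.~F. Brevig, A.~Kulikov, K.~Seip, and I.~Zlotnikov, \emph{Contractive Hardy--Littlewood inequalities in the Dirichlet range}, arXiv:2510.14333 (2025).

\bibitem{Carleman}
T.~Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. \textbf{9} (1921), 154--160.

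\bibitem{DLM}
A.~Dayan, A.~Llinares, and M.~Monsalve-L\'opez, \emph{$A^p_\alpha$ classes in the Dirichlet range: inner-outer factorization, Carleson measures and weak products}, arXiv:2604.21347 (2026).

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, revised ed., CRC Press, Boca Raton, 2015.

\bibitem{HL}
G.~H. Hardy and J.~E. Littlewood, \emph{Some properties of fractional integrals. II}, Math. Z. \textbf{34} (1932), 403--439.

\bibitem{Helein1}
F.~H\'elein, \emph{In\'egalit\'e isop\'erim\'etrique et calibration}, Ann. Inst. Fourier (Grenoble) \textbf{44} (1994), 1211--1218.

\bibitem{Helein2}
F.~H\'elein, \emph{Isoperimetric inequalities and calibrations}, arXiv:1805.10217.

\bibitem{Kulikov}
A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{Llinares}
A.~Llinares, \emph{Contractive inequalities between Dirichlet and Hardy spaces}, Rev. Mat. Iberoam. \textbf{40} (2024), 389--398.

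\bibitem{NT}
F.~Nicola and P.~Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{Stein}
P.~Stein, \emph{On a theorem of M.~Riesz}, J. London Math. Soc. \textbf{8} (1933), 242--247.

\end{thebibliography}

\end{document}
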